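# Expanding dissipative barriers: spectral inclusion for general operators and a Weyl law in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the eigenvalues of $H+i\gamma P$, where $H$ is self-adjoint with $\sigma(H)\ne\mathbb R$ and $P$ is a projection. We prove a trace formula and two spectral inclusion estimates whose errors depend only on the size of the boundary of $P$. For Sturm–Liouville operators and waveguides, every point of $\sigma(H)+i\gamma$ is approximated, with no periodicity, decay or analyticity assumption. In $\mathbb R^d$ we obtain a Weyl law with surface-order remainder, and full spectral inclusion for periodic, almost periodic and random potentials. We also prove Stepanenko's conjecture on embedded resonances.

## 1. Introduction

Let $\gamma>0$ and let $P_n\to I$ be strongly convergent orthogonal projections. The dissipative barrier method approximates $\sigma(H)+i\gamma$ by eigenvalues of $H+i\gamma P_n$. These operators are not normal, so approximate eigenvectors do not by themselves produce eigenvalues.

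### Known results

Isolated eigenvalues of finite multiplicity are approximated. See Marletta–Scheichl [MS], Hinchcliffe–Strauss [HS] and, for general projections, Stepanenko [S1, result (A)].

For the essential spectrum, the best result I know is [S1, result (C)]. It treats half-line Sturm–Liouville operators whose solutions have the form $e^{\pm ik(z)x}\times(\text{bounded})$ and continue analytically across the spectrum. These hypotheses are verified for eventually periodic potentials, and for integrable potentials that decay exponentially or are dilation analytic. For the barrier $i\gamma\chi_{[0,R]}$ the error is $O(1/R)$. Band edges and embedded resonances are excluded, and [S1, Example 5.2] conjectures that convergence to an embedded resonance is slower.

Later work bounds the size and number of the eigenvalues for integrable or zero background potentials [S2, C]. Marletta–Naboko [MN] and, in all dimensions, Colbrook–Marletta [CM] prove spectral inclusion for the other limit in the method, where the barrier is fixed and the domain is truncated. The proof in [CM] uses a uniform Schatten bound on the barrier, which fails for expanding barriers.

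### New results

Let $H$ be self-adjoint on a separable Hilbert space, with $\sigma(H)\neq\mathbb R$. After a translation and a rescaling we assume
$$\sigma(H)\cap(-1,1)=\emptyset,\qquad G:=H^{-1}.$$
Let $P$ be an orthogonal projection with $GP$ compact, and put $Q=I-P$. Fix an integer $m\ge1$, with $m=1$ unless $H\ge 1$. We measure the boundary of $P$ by
$$N=N(P):=\|G^mP-(PGP)^m\|_1,$$
and assume $N<\infty$. Here $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert–Schmidt norms. For $m=1$ we have $N=\|QGP\|_1$.

The spectrum of $T=H+i\gamma P$ in the open upper half-plane is discrete. List it, with algebraic multiplicity, as $z_j+i\gamma$, so that $-\gamma<\operatorname{Im}z_j\le0$. For real $\mu$ and Borel sets $I\subset\mathbb R$, put
$$\delta(\mu)=\min\{1,\operatorname{dist}(\mu+i\gamma,\sigma(T))\},\qquad \nu(I)=\operatorname{tr}\big(P\,1_I(H)\,P\big).$$

**Theorem 1.** Let $\Lambda\geq1$. The constants below depend only on $\gamma$, $m$ and their subscripts, and not on $H$ or $P$.

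**(a)** For compact $K\subset\{\operatorname{Im}z>-\gamma\}$ and $\phi\in C_c^\infty(\{\operatorname{Im}z>-\gamma\})$,
$$\sum_{z_j\in K}|\operatorname{Im}z_j|\le C_KN,\qquad \Big|\sum_j\phi(z_j)-\int\phi\,d\nu\Big|\le C_\phi N .$$

**(b)** Let $\mu\in[-\Lambda,\Lambda]$ and $\varepsilon>0$. If $\|(T-\mu-i\gamma)f\|\le\varepsilon\|f\|$ on a subspace of dimension $k\ge1$, then
$$\delta(\mu)\le C_\Lambda\Big(\varepsilon+\sqrt{\varepsilon N/k}\Big).$$

**(c)** For every $t>0$,
$$\nu\{\mu\in[-\Lambda,\Lambda]:\delta(\mu)>t\}\le C_\Lambda N/t .$$

**Theorem 2.** Suppose that $P_n\to I$ strongly and $\sup_nN(P_n)<\infty$. Put $T_n=H+i\gamma P_n$.

1. $\operatorname{dist}(\mu+i\gamma,\sigma(T_n))\to0$ for **every** $\mu\in\sigma(H)$, uniformly on bounded sets.
2. The number of eigenvalues of $T_n$ in a compact subset of the strip $0<\operatorname{Im}\lambda<\gamma$ is bounded in $n$. Every subsequence therefore has a further subsequence whose spectral pollution in this strip is discrete.
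3. Let $\widetilde H$ be a closed operator, not necessarily self-adjoint, with $0\notin\sigma(\widetilde H)$ and $\widetilde H^{-1}-G$ trace class. Then $\operatorname{dist}(\mu+i\gamma,\sigma(\widetilde H+i\gamma P_n))\to0$ for every $\mu\in\sigma_{\rm ess}(H)$.

The hypothesis holds, with $N\le1$, for $P=\chi_{[0,R]}$ and every self-adjoint half-line Sturm–Liouville operator with separated boundary conditions and $\sigma(H)\ne\mathbb R$. Part 3 covers all the Schrödinger operators considered on the half-line in [S1], including their band edges and resonances.

**Theorem 3.** Let $H=-\Delta+V$ with Dirichlet conditions on an open set $\mathcal O\subset\mathbb R^d$, where $V\in L^1_{\rm loc}$ is real and bounded below. Normalise so that $V\ge1$. Let $P_R=\chi_{\{|x|<R\}}$, $R\ge1$. Then Theorem 1 holds with $m=2d$ and $N\le C_dR^{d-1}$. In particular,
$$\sum_j\phi(z_j)=\operatorname{tr}\big(P_R\phi(H)P_R\big)+O(R^{d-1}),$$
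$$R^{-d}\,\nu_R\{|\mu|\le\Lambda:\delta_R(\mu)>s/R\}\le C/s\qquad(s>0).\tag{1}$$
Moreover, $\delta_R(\mu)\to0$ for every $\mu\in\sigma(H)$ in each of the following cases.

1. $\mathcal O$ lies within a bounded distance of finitely many lines.
2. $\mathcal O=\mathbb R^d$ and $V=V_0+V_1$, with both terms real and bounded and $V_1\to0$ at infinity. Here $V_0$ is periodic, Bohr almost periodic, or almost any realisation of a $\mathbb Z^d$-ergodic random potential.

Estimate (1) extends the rate $1/R$, in a weak-$L^1$ sense, to all potentials bounded below in all dimensions.

**Theorem 4.** Let $H=-d^2/dx^2+q$ on $(0,\infty)$, with complex $q\in L^1$ and a Dirichlet or complex Robin condition at $0$. For $\mu>0$ put $d_R=\operatorname{dist}(\mu+i\gamma,\sigma(H+i\gamma\chi_{[0,R]}))$.

1. If $\mu$ is not an embedded resonance, then $d_R=O(1/R)$.
2. If $\mu$ is an embedded resonance, then $d_R\to0$ and $Rd_R\to\infty$.
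3. If $e^{\alpha x}q\in L^1$ for some $\alpha>0$ and $\mu$ is an embedded resonance of order $p$, then
$$d_R\sim p\sqrt\mu\,\frac{\log R}{R}.$$

Resonances are defined in Section 5. Part 1 removes the analyticity assumption of [S1] for integrable potentials, and part 2 proves the conjecture.

Section 6 shows that the hypothesis $\sigma(H)\neq\mathbb R$, the square root in Theorem 1(b) and the scale $1/R$ in (1) cannot be improved in general. For arbitrary potentials on $\mathbb R^d$, $d\ge2$, I do not decide whether spectrum carrying only $O(R^{d-1})$ states is always approximated.

The proof draws on several earlier ideas. These are the passage from quasimodes to eigenvalues in [TZ, St], Blaschke-type conditions for functions growing at the boundary [BGK], and Szegő-type comparison of traces [LS]. The estimates needed here are proved below.

## 2. Proof of Theorem 1

Write $z=x+iy$ and $\mathcal R=\{|x|<a,\ |y|<b\}$, where $a>1$ and $0<b<\gamma$. For (b) and (c), take $a=\Lambda+2$ and $b=\gamma/2$. For (a), only points with $y\le0$ matter, so we may assume that $K$ and $\operatorname{supp}\phi$ lie in $\mathcal R$. Constants $C,c>0$ may depend on $a,b,\gamma,m$.

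### 2.1. A lemma on meromorphic functions

**Lemma 5.** Let $n>0$ and let $D$ be meromorphic in $\mathcal R$. Suppose that $u=\log|D|$ satisfies
$$u\le n/|y|,\qquad u\le n\ \text{ for }|z|<\tfrac12,\qquad u(0)\ge-n .$$
Then $\int_K|y||u|\,dx\,dy\le C_Kn$ for compact $K\subset\mathcal R$. Consequently, if $\phi\in C_c^\infty(\mathcal R)$ and $\Delta\phi=0$ on $\mathbb R$, then
$$\Big|\sum_z\operatorname{ord}_z(D)\,\phi(z)\Big|\le C_\phi n.\tag{2}$$

*Proof.* The set $U=\mathcal R\setminus\{x\in\mathbb R:|x|\ge\frac12\}$ is open and connected. On $U$, the admissible functions $u/n$ are subharmonic, locally uniformly bounded above, and at least $-1$ at $0$. Such a family is bounded in $L^1_{\rm loc}(U)$ [Hö, Theorem 4.1.9]. It remains to estimate the integral near the real axis.

Choose $a'<a$ with $K\subset\{|x|<a'\}$, and put $\omega=\pi/(2a')$. Let $\theta(x)=\cos\omega x$ for $|x|\le a'$, and $\theta=0$ otherwise. Choose $0<h<b$ with $3\omega^2h^2\le1$, and $0\le\chi\in C_c^\infty(-b,b)$ equal to $1$ on $[-h,h]$.

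The function $\psi=|y|^3\theta(x)^3\chi(y)$ is nonnegative and belongs to $C_c^2(\mathcal R)$. It vanishes on $\mathbb R$, where all poles of $D$ lie. Hence $\int u\,\Delta\psi\ge0$. For $|y|\le h$,
$$3|y|\theta^3\le\Delta\psi=6|y|\theta^3+\omega^2|y|^3(6\theta-9\theta^3)\le C|y|.$$
Writing $u=u^+-u^-$, we obtain
$$3\int_{|y|\le h}|y|\theta^3u^-\le C\int_{|y|\le h}|y|u^++\int_{|y|>h}|u||\Delta\psi|\le C_Kn .$$
This proves the first claim. The sum in (2) equals $(2\pi)^{-1}\int u\,\Delta\phi$, and $|\Delta\phi|\le C_\phi|y|$. ∎

### 2.2. Reduction to a finite matrix

Put $A=T-i\gamma=H-i\gamma Q$ and $X(z)=(A-z)^{-1}$. Then
$$\operatorname{Im}X=X^*(y+\gamma Q)X=X(y+\gamma Q)X^*.\tag{3}$$
By the Herglotz theorem, each unit vector $v$ has a probability measure $\rho_v$ with
$$\langle X(z)v,v\rangle=\int\frac{d\rho_v(\xi)}{\xi-z}\qquad(y>0).$$
On $\mathbb R\setminus\sigma(A)$ this measure has density $\pi^{-1}\operatorname{Im}\langle X(\xi)v,v\rangle$.

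Let $(e_l)$ be an orthonormal basis of $\operatorname{ran}P$ with $PGe_l=g_le_l$. Put $E_l=1/g_l$ when $g_l\ne0$. Fix $\eta\in(0,1/a)$, sufficiently small in terms of $a,b,\gamma$.

We claim that there is a projection $\Pi$ onto the span of finitely many $e_l$ such that $\Pi'=P-\Pi$ and $B=QG\Pi$ satisfy
$$\|G\Pi'\|\le\eta,\qquad\|B\|_2^2\le CN.\tag{4}$$
If $m=1$, this follows from the compactness of $GP$ and from $\|QGP\|_2^2\le N$.

If $H\ge1$, select the $e_l$ with $g_l>\eta^2$. Since $G^2\le G$, we get $\|G\Pi'\|^2\le\|\Pi'G\Pi'\|\le\eta^2$. For the selected $l$, the spectral theorem gives
$$\|Be_l\|=\|(G-g_l)e_l\|\le g_l^{1-m}\|(G^m-g_l^m)e_l\|.$$
Squaring and summing proves (4).

Note that $\Pi'G\Pi=0$, and that $e_l\in\operatorname{ran}\Pi$ whenever $|E_l|\le a$.

Put $Z=z+i\gamma Q$ and $\lambda=z+i\gamma$. Relative to $\operatorname{ran}\Pi\oplus\ker\Pi$,
$$L(z):=(A-z)G=I-ZG=\begin{pmatrix}F_0&-zB^*\\-\lambda B&L_2\end{pmatrix},\qquad F_0=I-z\Pi G\Pi .$$
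By (4), $L_2$ differs from $I-\lambda QGQ$ by at most $2\eta\|Z\|$ in norm. The inverse of $I-\lambda QGQ$ has norm at most $|\lambda|/(\gamma-b)$. For small $\eta$, it follows that $M=\lambda L_2^{-1}$ is analytic in $\mathcal R$, with
$$\|L_2^{-1}\|+\|M\|+\|M'\|\le C.$$

Define the Schur complement and a determinant by
$$F=F_0-zB^*MB,\qquad D=\frac{\det F}{\det F_0}=\det\big(I-zF_0^{-1}B^*MB\big).$$
Up to analytic invertible triangular factors, $L$ equals $F\oplus L_2$. So the zeros of $\det F$ in $\mathcal R$ are the $z_j$, with algebraic multiplicity [GGK, Chapter XI]. The zeros of $\det F_0$ in $\mathcal R$ are the $E_l$.

We have $D(0)=1$ and $\log|D|\le CN\|F_0^{-1}\|$. Also $\|F_0^{-1}\|\le|z|/|y|$, and $\|F_0^{-1}\|\le2$ for $|z|<\frac12$. Thus Lemma 5 applies to $D$ for every $n>CN$.

### 2.3. Proof of (a)

Apply (2) to $-y\chi(z)$, where $0\le\chi\in C_c^\infty(\mathcal R)$ is even in $y$ and equals $1$ on $K$. This gives $\sum_{z_j\in K}|\operatorname{Im}z_j|\le C_KN$.

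For general $\phi$, take $\chi\in C_c^\infty(-b,b)$ equal to $1$ near $0$, and put
$$\widetilde\phi=\phi-\tfrac12y^2\chi(y)\,(\Delta\phi)(x,0).\tag{5}$$
Then $\Delta\widetilde\phi=0$ on $\mathbb R$ and $|\phi-\widetilde\phi|\le C_\phi|y|$. By (2) and the first estimate,
$$\Big|\sum_j\phi(z_j)-\sum_l\phi(E_l)\Big|\le C_\phi N.$$

Let $S=(PGP)^m$. The derivative of $e^{irG^m}Pe^{-irS}$ in $r$ is $ie^{irG^m}(G^mP-S)e^{-irS}$. Hence
$$\|e^{irG^m}Pe^{-irS}-P\|_1\le|r|N.\tag{6}$$
Choose $f\in C_c^\infty(\mathbb R\setminus\{0\})$ with $f(s^m)=\phi(1/s)$ for $0<|s|\le1$, where only $s>0$ is required if $m>1$. Fourier inversion and (6) give $\|f(G^m)P-Pf(S)\|_1\le C_\phi N$. Multiplying by $P$ and taking traces,
$$\Big|\int\phi\,d\nu-\sum_l\phi(E_l)\Big|\le C_\phi N.\tag{7}$$
This proves (a). ∎

### 2.4. A resolvent estimate on the real axis

**Lemma 6.** There is a compact $K\subset\mathcal R$, independent of $H$ and $P$, such that for real $\xi\notin\sigma(A)$ with $|\xi|\le\Lambda+1$,
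$$\tau(\xi):=\operatorname{Im}\operatorname{tr}\big(\Pi X(\xi)\Pi\big)\le2\sum_{z_j\in K}\frac{|\operatorname{Im}z_j|}{|\xi-z_j|^2}+CN .$$

*Proof.* By continuity we may assume that $\xi\neq0$ and $\xi\ne E_l$ for all $l$.

*Step 1.* Choose $\chi\in C_c^\infty(\mathcal R;[0,1])$, even in $y$ and equal to $1$ near $[-\Lambda-1,\Lambda+1]$. Put $K=\operatorname{supp}\chi$ and $p(z)=-y/|z-\xi|^2$.

Since $p=-\partial_y\log|z-\xi|$, the distribution $\Delta(\chi p)$ is $-2\pi$ times the $y$-derivative of the point mass at $\xi$, plus the smooth function $r=2\nabla\chi\cdot\nabla p+p\Delta\chi$. This function is odd in $y$, so $|r|\le C|y|$ uniformly in $\xi$.

Pair with $u=\log|D|$, which is harmonic near $\xi$. Lemma 5 gives $|\int ur|\le CN$. Real zeros and poles of $D$ contribute nothing, and $\det F_0$ is real on $\mathbb R$. Therefore
$$-\operatorname{Im}\operatorname{tr}(F'F^{-1})(\xi)=\partial_yu(\xi)\le\sum_{z_j\in K}\frac{|\operatorname{Im}z_j|}{|\xi-z_j|^2}+CN.\tag{8}$$

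*Step 2.* Let $z\in\mathcal R\setminus\sigma(A)$. Since $L^{-1}=HX=I+ZX$,
$$F^{-1}=\Pi L^{-1}\Pi=I+z\Pi X\Pi\quad\text{on }\operatorname{ran}\Pi.\tag{9}$$
For $v\in\operatorname{ran}\Pi$ and $w=Xv$, it follows that
$$w=G(v+Zw)=G\big(F^{-1}v+z\Pi'w+\lambda Qw\big).$$
Apply $\Pi'$ to this identity. Since $\Pi'G\Pi=0$ and $\|\Pi'G\|\le\eta$, we get $\|\Pi'w\|\le\|Qw\|$ for small $\eta$. Applying $Q$ instead then gives $\|BF^{-1}v\|\le C\|Qw\|$. By (3),
$$\|BF^{-1}v\|^2\le C\operatorname{Im}\langle X(z)v,v\rangle\qquad(y\ge0).\tag{10}$$
In particular, $\|BF(\xi)^{-1}\|_2^2\le C\tau(\xi)$.

*Step 3.* We have $F'=(F-I)/z-zB^*M'B$. So (9) gives
$$\operatorname{tr}(F'F^{-1})=-\operatorname{tr}(\Pi X\Pi)-z\operatorname{tr}(B^*M'BF^{-1}).$$
At $z=\xi$, the last term has modulus at most $C\sqrt{N\tau}\le\tau/2+CN$, by (4) and Step 2. Take imaginary parts and use (8). ∎

### 2.5. Proof of (b)

We may assume $\delta=\delta(\mu)>0$. Since $\delta\le1$, we may also assume $\varepsilon\le\min(1,\gamma/4)$.

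Let $\mathcal V$ be the given subspace. A unit vector $f\in\mathcal V$ satisfies
$$\gamma\|Qf\|^2=-\operatorname{Im}\langle(A-\mu)f,f\rangle\le\varepsilon,\qquad\|\Pi'f\|\le\eta\|Hf\|\le\eta(\Lambda+\gamma+1).$$
For small $\eta$, therefore, $\|\Pi f\|\ge\frac12$. So the orthogonal projection $\Pi_0$ onto $\Pi\mathcal V$ has rank $k$, and $\Pi_0f=\Pi f$ on $\mathcal V$.

Put $z=\mu+i\varepsilon$. On the $k$-dimensional space $(A-z)\mathcal V$ we have $\|\Pi_0X(z)h\|\ge\|h\|/(4\varepsilon)$. By (3),
$$\operatorname{Im}\operatorname{tr}(\Pi_0X(z)\Pi_0)\ge\varepsilon\|\Pi_0X(z)\|_2^2\ge\frac{k}{16\varepsilon}.$$

The left side equals $\int\varepsilon\,((\xi-\mu)^2+\varepsilon^2)^{-1}d\rho(\xi)$, where $\rho$ is the sum of the $\rho_v$ over an orthonormal basis of $\Pi\mathcal V$. This measure has mass $k$. On $|\xi-\mu|<\delta/2$ its density is at most $\tau(\xi)/\pi$, and Lemma 6 and (a) give $\tau\le CN/\delta^2$ there. Splitting the integral at $|\xi-\mu|=\delta/2$ yields
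$$\frac{k}{16\varepsilon}\le\frac{CN}{\delta^2}+\frac{4k\varepsilon}{\delta^2}.$$
Thus $\delta^2\le64\varepsilon^2+C\varepsilon N/k$. ∎

### 2.6. Proof of (c)

Assume $t<1$. Let $W=\{\xi\in\mathbb R:|\xi|<\Lambda+1,\ \delta(\xi)>t/2\}$. For each $j$ we have $\int_W|\xi-z_j|^{-2}d\xi\le8/t$. Lemma 6 and (a) give
$$\sum_{e_l\in\operatorname{ran}\Pi}\rho_{e_l}(W)=\frac1\pi\int_W\tau\le CN/t.\tag{11}$$

Call $l$ *bad* if $g_l\neq0$, $|E_l|\le\Lambda+\frac14$ and $\delta(E_l)>3t/4$. For a bad $l$, put $s=t\min(\frac14,\frac b2)$, $z=E_l+is$ and $I_l=[E_l-s,E_l+s]$. Since $\delta$ is 1-Lipschitz, $I_l\subset W$.

By (9) and the identity $F^{-1}-F_0^{-1}=zF_0^{-1}B^*MBF^{-1}$,
$$\langle X(z)e_l,e_l\rangle-\frac1{E_l-z}=\langle F_0^{-1}B^*MBF^{-1}e_l,e_l\rangle .$$
Here $F_0e_l=-(is/E_l)e_l$, and (10) gives $\|BF^{-1}e_l\|^2\le C/s$. So the right side has modulus at most $Cs^{-3/2}\|Be_l\|$. Taking imaginary parts and multiplying by $s$,
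$$1-\frac{C\|Be_l\|}{\sqrt s}\le\int\frac{s^2\,d\rho_{e_l}(\xi)}{(\xi-E_l)^2+s^2}\le\frac12+\frac12\rho_{e_l}(I_l).$$
Hence either $\rho_{e_l}(W)\ge\frac12$ or $\|Be_l\|^2\ge ct$. By (11) and (4), there are at most $CN/t$ bad indices.

Let $\nu_l$ be the spectral measure of $H$ for $e_l$, so that $\nu=\sum_l\nu_l$. By (6),
$$\sum_l\int\Big(1-\cos\big(r(\xi^{-m}-g_l^m)\big)\Big)\,d\nu_l(\xi)\le|r|N .$$
For $h>0$, averaging over $0\le r\le2/h$ gives
$$\sum_l\nu_l\{\xi:|\xi^{-m}-g_l^m|\ge h\}\le2N/h.\tag{12}$$

Now let $\xi\in\sigma(H)$ satisfy $|\xi|\le\Lambda$ and $\delta(\xi)>t$. If $l$ is not bad, then $g_l=0$ or $|\xi-E_l|\ge t/4$. In either case $|\xi^{-m}-g_l^m|\ge ct$. By (12), these indices contribute at most $CN/t$ to the measure in (c). Each bad index contributes at most $1$. ∎

## 3. Proof of Theorem 2

**Part 1.** Given $\mu\in\sigma(H)$ and $\varepsilon>0$, choose a unit vector $f$ with $\|(H-\mu)f\|<\varepsilon$. Then $\|(T_n-\mu-i\gamma)f\|<\varepsilon$ for large $n$. Theorem 1(b) with $k=1$ gives $\limsup\delta_n(\mu)\le C(\varepsilon+\sqrt\varepsilon)$. Uniformity follows because the $\delta_n$ are 1-Lipschitz.

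**Part 2.** This follows from the first estimate in Theorem 1(a) and a diagonal argument.

**Part 3.** Put $Y=\widetilde H^{-1}-G$, and use Section 2.2 with $P=P_n$ and $a>|\mu|$. Define
$$L_0=L+zB^*MB,\qquad\widetilde L=(\widetilde H-Z)\widetilde H^{-1}=L_0-zB^*MB-ZY,$$
where $B^*MB$ acts in the upper left block. The Schur complement of $L_0$ is $F_0$. So $L_0^{-1}$ is meromorphic with finite-rank principal parts, and $\|L_0^{-1}\|\le C(1+\|F_0^{-1}\|)$.

The meromorphic function $\widetilde D=\det(\widetilde LL_0^{-1})$ therefore satisfies
$$\log|\widetilde D|\le C(N+\|Y\|_1)(1+\|F_0^{-1}\|).$$
Also $\widetilde D(0)\to1$, because $\|(I-P_n)Y\|_1\to0$. Thus Lemma 5 applies to $\widetilde D$ with a fixed constant, for all large $n$.

Suppose that, along a subsequence, $\widetilde L$ is invertible in a fixed disc around $\mu$. Then $1/\widetilde D=\det(L_0\widetilde L^{-1})$ is analytic there. It vanishes only at the $E_l$, and to order at least $\dim\ker L_0(E_l)$, which is the multiplicity of $E_l$.

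As in (5), choose $\phi$ supported in the disc, with $\phi(\mu)>0$ and with $\phi\ge0$ and $\Delta\phi=0$ on $\mathbb R$. By (2), $\sum_l\phi(E_l)$ stays bounded. By (7), so does $\operatorname{tr}(P_n\phi(H)P_n)$. But this trace tends to infinity by Fatou's lemma, since $\mu\in\sigma_{\rm ess}(H)$. This contradiction proves the claim. ∎

**Sturm–Liouville operators.** The kernel of $G$ has the form $u(\min(x,x'))\,v(\max(x,x'))$, where $v$ is square integrable for the given weight. For $P=\chi_{[0,R]}$, the operator $PGP$ is Hilbert–Schmidt, and $QGP$ has rank one and norm at most $1$. So $GP$ is compact and $N\le1$ with $m=1$. In particular, Theorem 1(b) gives
$$\delta_R(\mu)\le C_\Lambda\,\|(T_R-\mu-i\gamma)^{-1}\|^{-1/2}\qquad(|\mu|\le\Lambda),$$
uniformly in $R$ and in the coefficients.

**Complex potentials.** Let $q=q_0+q_1$, where $q_0\in L^1_{\rm loc}[0,\infty)$ is real with $\sup_x\int_x^{x+1}(q_0)_-<\infty$, and $q_1\in L^1$ is complex. The form domain of $-d^2/dx^2+q_0$ embeds in $H^1$, and multiplication by $|q_1|^{1/2}$ is Hilbert–Schmidt from $H^1$ to $L^2$. So, after a large shift, adding $q_1$ changes the inverse by a trace class operator. Changing the boundary condition has rank one. Part 3 therefore applies.

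## 4. Proof of Theorem 3

Write $P=P_R$. Rellich's theorem shows that $GP$ is compact. By semigroup domination, $0\le G(x,x')\le G_0(x-x')$, where $G_0$ is the kernel of $(1-\Delta)^{-1}$ on $\mathbb R^d$.

The function $e^{|x|/2}G_0(x)$ belongs to $L^{2d/(2d-1)}$. By Young's inequality, its $d$-fold convolution power $\mathcal K$ belongs to $L^2$. Put
$$w(x)=e^{-||x|-R|/4},\qquad\Gamma=G^dP-(PGP)^d.$$

The kernel $\Gamma(x,x')$ is the integral of $\prod_iG(x_{i-1},x_i)$ over chains $x=x_0,\dots,x_d=x'$ with $x'$ inside the ball and some $x_i$ outside it. The polygon through such a chain meets the sphere $|x|=R$. Its length is therefore at least $\max(||x|-R|,||x'|-R|)$. Hence
$$0\le\Gamma(x,x')\le\min\{w(x)^2,w(x')^2\}\,\mathcal K(x-x').$$
The kernels of $G^d$ and $(PGP)^d$ are also bounded by $\mathcal K(x-x')$. Now
$$G^{2d}P-(PGP)^{2d}=(G^dw)(w^{-1}\Gamma)+(\Gamma w^{-1})\big(w(PGP)^d\big).$$
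Each of the four factors has Hilbert–Schmidt norm at most $\|\mathcal K\|_{L^2}\|w\|_{L^2(\mathcal O)}$. Thus
$$N\le C_d\int_{\mathcal O}e^{-||x|-R|/2}\,dx\le C_dR^{d-1}.$$
The displayed estimates in Theorem 3 follow from Theorem 1. In case 1 the integral is bounded in $R$, so Theorem 2 applies.

In case 2, discrete eigenvalues are covered by [S1, result (A)], quoted in the introduction. So let $\mu\in\sigma_{\rm ess}(H)\subset\sigma(H_0)$, where $H_0=-\Delta+V_0$. Given $\varepsilon>0$, choose a unit vector $f\in C_c^\infty$ with $\|(H_0-\mu)f\|<\varepsilon$.

If $V_0$ is periodic or almost periodic, a relatively dense set of translates of $f$ satisfies the same inequality with $2\varepsilon$.

In the ergodic case, $f$ can almost surely be chosen so that this holds for a set of lattice translates of positive density. To see this, consider the events $\|(H_0-\mu')f\|<\varepsilon'$, with $\mu',\varepsilon'$ rational and $f$ in a countable $H^2$-dense set of unit test functions. Almost surely none of the null events among these occurs. By the ergodic theorem, each of the others occurs with positive density under translation.

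In all cases, for large $R$, the ball contains $k\ge c_\varepsilon R^d$ such translates with disjoint supports on which $|V_1|<\varepsilon$. On their span, $\|(T_R-\mu-i\gamma)g\|\le3\varepsilon\|g\|$. Since $N/k\to0$, Theorem 1(b) gives $\limsup\delta_R(\mu)\le C\varepsilon$. Let $\varepsilon\to0$. ∎

## 5. Proof of Theorem 4

Put $\kappa=\sqrt\mu$. Let $u(x,\zeta)$ solve $-u''+qu=\zeta^2u$, with fixed nonzero initial data satisfying the boundary condition. Define
$$a_\pm(x,\zeta)=e^{\mp i\zeta x}(u'\pm i\zeta u)=u'(0)\pm i\zeta u(0)+\int_0^xe^{\mp i\zeta s}q(s)u(s,\zeta)\,ds .$$
Gronwall's inequality gives $|u|\le Ce^{|\operatorname{Im}\zeta|x}$ for $\zeta$ near $\kappa$. So the limits $a_\pm(\kappa)=a_\pm(\infty,\kappa)$ exist. They cannot both vanish, since then $|u(x)|\le\kappa^{-1}\int_x^\infty|qu|$, which forces $u=0$.

These limits are the Wronskians of $u$ with the two Jost solutions. As in [S1], $\mu$ is an *embedded resonance* if one of them vanishes.

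For $\zeta$ near $\kappa$, the $L^2$ solution at energy $\zeta^2+i\gamma$ has logarithmic derivative $i\beta_R(\zeta)$ at $R$. By the standard Jost asymptotics, $\beta_R$ is analytic for large $R$ and converges uniformly to $\sqrt{\zeta^2+i\gamma}\neq\pm\zeta$. Matching at $R$ shows that $\zeta^2+i\gamma$ is in the spectrum exactly when
$$e^{2i\zeta R}a_+(R,\zeta)=c_R(\zeta)\,a_-(R,\zeta),\qquad c_R=\frac{\beta_R+\zeta}{\beta_R-\zeta}.\tag{13}$$
Here $c_R$ converges uniformly to an analytic function $c_\infty$ without zeros.

**Parts 1 and 2.** Put $\zeta=\kappa+w/R$. By dominated convergence, $a_\pm(R,\zeta)\to a_\pm(\kappa)$ locally uniformly in $w\in\mathbb C$. Every sequence $R\to\infty$ has a subsequence along which $e^{2i\kappa R}\to e^{i\vartheta}$. Along it, (13) converges locally uniformly to
$$e^{i\vartheta+2iw}a_+(\kappa)=c_\infty(\kappa)a_-(\kappa).$$

If $\mu$ is not a resonance, this equation has simple roots. Hurwitz's theorem then shows that $Rd_R$ is bounded along the subsequence. As the original sequence was arbitrary, part 1 follows.

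If $\mu$ is a resonance, exactly one side vanishes identically and the other never vanishes. So (13) eventually has no root in any fixed $w$-disc, and $Rd_R\to\infty$. Theorem 2(3) gives $d_R\to0$.

**Part 3.** Now $a_\pm(\zeta)=a_\pm(\infty,\zeta)$ are analytic in a strip around $\mathbb R$, and $a_\pm(R,\zeta)=a_\pm(\zeta)+O(e^{-cR})$ near $\kappa$. Since $a_+(\zeta)=a_-(-\zeta)$, neither function vanishes identically. The order $p$ is the order of the zero at $\kappa$.

Suppose that $a_-(\kappa)=0$. With $\xi=\zeta-\kappa$, equation (13) becomes
$$e^{2i\kappa R}e^{2i\xi R}=h_R(\xi)\,\xi^p+O(e^{-cR}),\tag{14}$$
where $h_R\to h$ uniformly near $0$ and $h(0)\ne0$.

Any root with $|\xi|\le p\log R/R$ satisfies $e^{-2R|\xi|}\le C(\log R/R)^p$. Hence all roots near $0$ satisfy
$$|\xi|\ge\frac{p}{2R}(\log R-\log\log R-C).$$

Conversely, substitute
$$\xi=\frac{ip}{2R}\log\frac R{\log R}+\frac wR$$
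and divide (14) by $(\log R/R)^p$. Along subsequences as above, the equation converges locally uniformly to $e^{i\vartheta+2iw}=h(0)(ip/2)^p$. By Hurwitz's theorem it has roots with $w$ bounded.

The smallest root therefore has $|\xi|\sim p\log R/(2R)$. Since $|\zeta^2-\mu|\sim2\kappa|\xi|$, the claim follows. If instead $a_+(\kappa)=0$, the left side of (14) is replaced by its reciprocal, and the same argument applies with the opposite sign in the substitution. ∎

## 6. Sharpness

**The hypothesis $\sigma(H)\neq\mathbb R$ cannot be dropped.** Take $H=-d^2/dx^2-x^2$ on $(0,\infty)$ with a Dirichlet condition. The equation at energy $z=\mu+iy$ has parabolic cylinder solutions, entire in $z$, with
$$\psi_\pm=x^{-1/2\pm iz/2}e^{\pm ix^2/2}\big(1+O(x^{-2})\big),\qquad\psi_\pm'/\psi_\pm=\pm ix+O(1/x),$$
locally uniformly in $z$ [DLMF, §12.9]. For real $z$ no nonzero solution is in $L^2$. So $H$ is self-adjoint and $\sigma(H)=\mathbb R$.

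Write the Dirichlet solution as $u=\alpha_+\psi_++\alpha_-\psi_-$. For real $z$ we have $\alpha_-=\overline{\alpha_+}\ne0$. The $L^2$ solution at energy $z+i\gamma$ is $\psi_+$, so the matching condition is $u'(R)=(iR+O(1/R))u(R)$. Dividing by $\psi_-(R,z)$ gives
$$\alpha_-(z)\big(-2iR+O(1/R)\big)+O(R^{-1-y})=0.$$
For large $R$, this has no root in a fixed small neighbourhood of any given real point. Thus **no** point of $\sigma(H)+i\gamma$ is approximated.

**The square root in Theorem 1(b) is optimal.** The example is of the type used by Davies and Simon [DS]. Let $U$ be the $n\times n$ matrix with ones strictly above the diagonal and zeros elsewhere. Put
$$\mu=1+\gamma,\qquad H=\mu-\frac{i\gamma}n(U-U^T),\qquad Q=\frac1n(I+U+U^T).$$
Then $H\ge1$ and $Q$ is a rank-one projection, so $N\le1$. Since $A=\mu-\frac{i\gamma}n(I+2U)$, we have $\delta(\mu)=\gamma/n$ for $n\geq\gamma$.

By (3), $\operatorname{Im}X(\mu)$ has rank one. Its trace is $n^2/\gamma$, so $\|X(\mu)\|\ge n^2/\gamma$. The hypothesis of (b) therefore holds with $k=1$ and $\varepsilon=\gamma/n^2$, while $\delta(\mu)=\sqrt{\gamma\varepsilon}$.

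**The scale $1/R$ in (1) is optimal.** For $H=1-d^2/dx^2$ on the half-line with a Dirichlet condition, (13) reads $e^{2i\zeta R}=c_\infty(\zeta)$. We have $|c_\infty(\zeta)|>1$ for $\zeta>0$. Hence $\delta_R\ge c/R$ throughout $[2,3]$ for large $R$, while $\nu_R([2,3])$ is of order $R$.
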